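\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand\bN{\mathbb N}
\newcommand\bZ{\mathbb Z}
\newcommand\bF{\mathbb F}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cR{\mathcal R}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
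\newcommand\fp{\mathfrak p}
\newcommand\ft{\mathfrak t}
\newcommand\gp{\mathrm{gp}}
\newcommand\sat{\mathrm{sat}}
\newcommand\et{\textnormal{\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\dlog}{dlog}

\title{The range of the logarithmic Hodge--Tate comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a normal noetherian prism with finite Frobenius, we prove the Hodge--Tate comparison for all log smooth morphisms in the sense of Kato, integral or not. If the log structure of the base is fine and saturated, the comparison characterizes log smoothness. Over an arbitrary bounded prism, we give a necessary and sufficient condition for a log smooth morphism to satisfy it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Koshikawa \cite{K} extended the prismatic site of Bhatt and Scholze \cite{BS} to log formal schemes. The basic theorem of this theory is the Hodge--Tate comparison, from which base change and the finiteness of the semistable Breuil--Kisin cohomology are deduced. In this article, we ask for which log formal schemes it holds.

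We begin with the known statement. Fix a bounded prelog prism $(A,I,M_A)$ with $M_A$ integral. A log $p$-adic formal scheme $X$ over $(A/I,M_A)$ is \emph{Kato-smooth} if, \'etale locally, it is strict \'etale over the $p$-completion of
\[
(A/I\otimes_{\bZ[M_A]}\bZ[P],\,P).
\]
Here $P$ is an integral monoid finitely generated over $M_A$, and $M_A^{\gp}\to P^{\gp}$ is injective with $p$-torsionfree cokernel \cite[Definition A.11]{K}. For fine log structures, this is log smoothness as defined in \cite{Kato}. Let $\overline{\Prism}_X\in D(X_{\et},\cO_X)$ be the direct image of the reduced structure sheaf of the log prismatic site. The Hodge--Tate comparison \cite[Theorem 5.3]{K} is an isomorphism of differential graded algebras
\[
\eta^*\colon \Omega^*_X\overset{\cong}{\longrightarrow} H^*(\overline{\Prism}_X)\{*\}.
\]
It is proved under the additional assumption that the maps $M_A\to P$ are \emph{integral}, which makes $X$ flat over $A/I$. The comparison theorems of Koshikawa and Yao \cite[Theorem 2]{KY} make the same assumption. Their derived theory is more general, but it is controlled by Gabber's cotangent complex, which need not be discrete for a Kato-smooth $X$.

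Integrality is a real restriction once the base monoid is not valuative.

\begin{exam}\label{bases}
Let $k$ be a perfect field of characteristic $p$.
\begin{enumerate}
\item Take $(W(k),(p),\bN^r)$, with the generators sent to $0$. For $r\geq2$, the log blow-up of the log point $(k,\bN^r)$ is $\mathbb P^{r-1}_k$. It is Kato-smooth but not integral over the base.
\item Take $(W(k)[\![u_1,\dots,u_r]\!],(p-u_1\cdots u_r),\bN^r)$, with the generators sent to the rank one elements $u_i$. This prism describes a point of a semistable scheme. For $r\geq 2$, the class of integral log smooth families over it is not closed under log blow-ups.
\end{enumerate}
\end{exam}

Our main result removes the integrality assumption and shows that one cannot go further. The meaning of ``the Hodge--Tate comparison holds'' for an arbitrary $X$ is given in Definition \ref{def HT}.

\begin{thm}[The range of the Hodge--Tate comparison]\label{main}
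Assume that $A$ is noetherian and normal and that $\phi\colon A\to A$ is finite.
\begin{enumerate}
\item The Hodge--Tate comparison holds for every Kato-smooth $X$.
\item Let $M_A$ be fine and saturated, and let $X$ be fine and locally of finite type over $A/I$. Then the Hodge--Tate comparison holds for $X$ if and only if $X$ is Kato-smooth.
\item In \textup{(2)}, assume moreover that $M_X$ is saturated, and that either $(\Spec A,M_A)$ is log regular or $M_A$ is the trivial monoid. Then $\overline{\Prism}_X$ has coherent cohomology sheaves if and only if $X$ is Kato-smooth.
\end{enumerate}
\end{thm}

In (1), the prelog structure of the base is an arbitrary integral one. The theorem applies to the bases of Example \ref{bases} and to the Breuil--Kisin and $q$-de Rham prisms. For trivial log structures, (3) says that the site-theoretic Hodge--Tate complex is coherent exactly for smooth formal schemes, with no flatness or complete intersection hypothesis.

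One would like (1) to hold over every bounded prelog prism. This is false, and we identify the obstruction. A chart as above lifts $X$, locally, to the completion of an \'etale algebra over $A\otimes_{\bZ[M_A]}\bZ[P]$. We call this ring a \emph{framed lift}.

\begin{thm}[Arbitrary bases]\label{criterion}
Let $(A,I,M_A)$ be any bounded prelog prism with $M_A$ integral. Let $X$ be Kato-smooth, and assume that $\cO_X$ locally has bounded $p^\infty$-torsion. The following are equivalent:
\begin{enumerate}
\item the Hodge--Tate comparison holds for $X$;
\item the structure map $\cO_X\to H^0(\overline{\Prism}_X)$ is injective;
\item all framed lifts of $X$ are $I$-torsionfree;
\item \'etale locally, $X$ has an $I$-torsionfree framed lift.
\end{enumerate}
\end{thm}

The lift given by an integral chart is $(p,I)$-completely flat over $A$, so this contains \cite[Theorem 5.3]{K}. In Section \ref{counter} we show that Theorem \ref{main} (1) fails over a non-normal noetherian domain. It also fails over a perfect prism, where no other definition of the cohomology could repair it. Part (2) fails if either the normality of $A$ or the saturatedness of $M_A$ is dropped. We do not know whether the finiteness of $\phi$ is needed, and we prove no converse over non-noetherian bases such as $A_{\inf}$.

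The proofs have three ingredients. The first is a Poincar\'e lemma that needs no flatness over $A$. It follows the method of linearization from crystalline theory, used for prisms by Ogus \cite{Ogus} and Tsuji \cite{Tsuji}. Our derivations are of the $\delta$-compatible kind introduced in \cite{Tsuji}, and the formula for iterates of $\delta$ is a variant of one in \cite{Mao}. For Higgs complexes in the smooth case, see also \cite{Tian,BL}.

The second ingredient replaces flatness. We show that on a normal $\delta$-ring, the divisors of a $\delta_{\log}$-structure form a regular sequence in the associated divisorial algebra. This comes from a Frobenius splitting, given by the normalized trace of $\phi$. That Frobenius lifts produce splittings is an idea of Mehta and Srinivas \cite{MS}; divisors and Cox rings in this setting are studied in \cite{AWZ}.

The third ingredient, for the converse, is to test the cohomology in the degree of the log embedding dimension against certain noetherian prisms. Bhatt \cite{Bhatt} used the same degree to show that the crystalline cohomology of some complete intersection singularities is infinitely generated.

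\subsection*{Notation}
We use the terminology of \cite{K}, and write $X_\Prism$ for the site of \cite[Definition 4.1]{K}, whose definition does not use smoothness. An object is a log prism $C$ over $(A,I,M_A)$ with integral log structure, together with a strict map $\Spf C/IC\to X$ over $(A/I,M_A)$. Log prisms are bounded, and the topology is the \'etale one. We write $\Omega^i_X$ for the $p$-completed log differentials over $(A/I,M_A)$, and $C\{y\}$ for a free $\delta$-algebra. Completions of rings are classical unless otherwise stated. The theorems are local on $\Spf A$, so we assume $I=(d)$.

We often use \emph{Chevalley's lemma}. Let $V$ be a finite module over a complete noetherian local ring with maximal ideal $\fm$, and let $V_j$ be a decreasing sequence of submodules with zero intersection. Then, for each $N$, we have $V_j\subset\fm^NV$ for large $j$. Hence $\bigcap_j(V'+V_j)=V'$ for every submodule $V'$.

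\section{A Poincar\'e lemma}
In this section and the next, the base is any bounded prelog prism with $M_A$ integral.

\subsection{Framed algebras}
\begin{defn}
Let $M_A\to P$ be as in the definition of Kato-smoothness. Choose $t_1,\dots,t_n\in P^{\gp}$ such that $M_A^{\gp}\oplus\bZ^n\to P^{\gp}$ is injective with finite cokernel of order prime to $p$. A \emph{framed algebra} $B$ is the $(p,d)$-completion of an \'etale algebra $B_1$ over
\[
B_0=A\otimes_{\bZ[M_A]}\bZ[P],
\]
together with these choices. We give $\Spf B$ the log structure defined by $P$. We write $\partial_i$ for the derivations of $B$ dual to the basis $\dlog t_i$ of its log differentials.
\end{defn}

\begin{lem}\label{lifts}
There is a unique $\delta_{\log}$-structure on $(B,P)$ over $(A,M_A)$ with $\delta_{\log}(t_i)=0$. Let $C$ be a log prism over $(A,I,M_A)$ with integral log structure $M_C$.
\begin{enumerate}
\item A map $s\colon\Spf C\to\Spf B$ of log formal schemes over $(A,M_A)$ respects $\delta$ and $\delta_{\log}$ if and only if $\delta_{\log}(s^*t_i)=0$ for all $i$.
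\item Let $\bar s\colon\Spf C/d\to\Spf B$ be a strict map over $(A,M_A)$. The lifts of $\bar s^*t_i$ to $\Gamma(\Spf C,M_C^{\gp})$ form a nonempty torsor under $1+dC$. The extensions $s$ of $\bar s$ to $\Spf C$ correspond bijectively to the $n$-tuples of such lifts.
\end{enumerate}
\end{lem}

\begin{proof}
A $\delta$-structure is a ring section of $W_2(C)\to C$, and $m\mapsto(1,\delta_{\log}(m))$ is a homomorphism to the group $\{(1,a)\}\subset W_2(C)^\times$ \cite[Remark 2.5]{K}. For a $p$-complete ring, this group is uniquely divisible by integers prime to $p$. Hence $\delta_{\log}$ extends uniquely from $M_A$ to $P^{\gp}$ with $t_i\mapsto0$. The formula $m\mapsto(m,0)(1,\delta_{\log}(m))$ then defines a $\delta$-structure on $B_0$, which extends uniquely to $B$ by formal \'etaleness. The same uniqueness statements prove (1).

The first assertion of (2) is \cite[Lemma 3.8]{K} and its proof. The group $1+dC$ is also uniquely divisible by integers prime to $p$. So lifts of the $\bar s^*t_i$ determine a unique lift of $\bar s^*$ on $P^{\gp}$ over $M_A^{\gp}$. It sends $P$ into $M_C$ by exactness, and the resulting map $B_0\to C$ extends uniquely to a lift of $B\to C/d$.
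\end{proof}

\subsection{The sheaf of lifts}
Let $U$ be a closed formal subscheme of $\Spf B$ on which $d$ vanishes, with the induced log structure. Put $J=\ker(B\to\cO(U))$. For $C\in U_\Prism$, let $h(C)$ be the set of maps $\Spf C\to\Spf B$ over $(A,M_A)$ that extend $\Spf C/d\to U$ and respect $\delta$ and $\delta_{\log}$. Such a map is strict, since its restriction to $\Spf C/d$ is. Therefore
\begin{equation}\label{slice}
\parbox{.85\textwidth}{an object $C$ of $U_\Prism$ with an element of $h(C)$ is the same as a bounded prism $(C,(d))$ with a $\delta$-map $B\to C$ such that $JC\subset dC$.}
\end{equation}

The sheaf $h$ need not be representable, but its product with any object is.

\begin{const}\label{product}
Fix $C\in U_\Prism$ and lifts $\tilde t_i\in\Gamma(\Spf C,M_C^{\gp})$ of the $t_i$. Put $a_i=\delta_{\log}(\tilde t_i^{-1})$. Let $C'$ be a bounded prism over $C$. Writing the image of $t_i$ as $\tilde t_i(1+dy_i)$, Lemma \ref{lifts} identifies $h(C')$ with the set of solutions in $C'$ of
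\[
r_i\coloneqq\delta(1+dy_i)-a_i(1+dy_i)^p=0\qquad(1\leq i\leq n).
\]
So $h\times C$ is represented by the prismatic envelope $E_C$ of the ideal
\[
(d,z_1-1,\dots,z_n-1)\subset C\langle z_1,\dots,z_n\rangle,\qquad \delta(z_i)=a_iz_i^p.
\]
By \cite[Proposition 3.13]{BS}, this envelope is obtained by freely adjoining the $y_i=(z_i-1)/d$ and completing, and it is $(p,d)$-completely flat over $C$. It is thus a bounded prism \cite[Lemma 3.7]{BS}, equal to the $(p,d)$-completion of
\[
C\{y_1,\dots,y_n\}/(\delta^l(r_i))_{i,\,l\geq0}.
\]
Let $\cE$ be the sheaf $C\mapsto E_C/d$ on $U_\Prism$. It is the direct image of $\overline{\cO}_\Prism$ from the slice topos over $h$.
\end{const}

\subsection{The resolution}
\begin{prop}[Poincar\'e lemma]\label{Poincare}
There are unique $C$-derivations $\theta_i\colon E_C\to E_C/d$ such that $\theta_i(y_i)=1$, $\theta_i(y_j)=0$ for $j\neq i$, and
\begin{equation}\label{theta}
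\theta_i(\delta(a))=-a^{p-1}\theta_i(a)\qquad(a\in E_C).
\end{equation}
They are independent of the $\tilde t_i$ and define commuting derivations of $\cE$. If $\epsilon_1,\dots,\epsilon_n$ is the basis of $\bZ^n$, then
\[
\overline{\cO}_\Prism\longrightarrow\Bigl(\cE\otimes\textstyle\bigwedge^*\bZ^n,\ \sum_i\theta_i\otimes\epsilon_i\Bigr)
\]
is a map of differential graded algebras that is a quasi-isomorphism on each object.
\end{prop}

\begin{proof}
The conditions force $\theta_i(\delta^ly_j)=0$ for $j\neq i$ and
\begin{equation}\label{explicit}
\theta_i(\delta^ly_i)=(-1)^l\prod_{l'<l}(\delta^{l'}y_i)^{p-1}.
\end{equation}
These formulas define a derivation on the polynomial ring $C\{y_1,\dots,y_n\}$. The elements satisfying \eqref{theta} include the constants and the variables. They are closed under sums and products, by the formulas for $\delta(a+b)$ and $\delta(ab)$ and because \eqref{theta} implies $\theta_i(\phi(a))=0$. So \eqref{theta} always holds. As the target is killed by $d$, we have $\theta_i(1+dy_j)=0$, and hence $\theta_i(\delta^lr_j)=0$. Thus $\theta_i$ descends to $E_C$. A change of $\tilde t_j$ changes $y_j$ by an element of $C+dE_C$, which gives the independence. Commutativity follows from \eqref{explicit}.

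The ring $E_C/d$ is $p$-complete and $p$-completely flat over $C/d$. By derived Nakayama, we may check the last assertion over $\overline C=C/(p,d)$. There the complex is a tensor product of $n$ complexes in one variable, whose terms are free as we shall see. So let $n=1$ and put $Y_l=\delta^ly$.

We claim that
\[
\delta^l(r)=\phi^{l+1}(d)Y_{l+1}+g_l,
\]
where $g_l\in C[Y_0,\dots,Y_l]$ has degree $p$ in $Y_l$ and leading coefficient $u_l\in C^\times$. For $l=0$ this holds with $u_0=\delta(d)-a_1d^p$. For the inductive step, use $\delta(aY_{l+1})=\phi(a)Y_{l+2}+\delta(a)Y_{l+1}^p$, and note that $\delta(Y_l^j)$ has degree $j$ in $Y_{l+1}$ with leading coefficient $p^{j-1}$. This gives $u_{l+1}=\phi^{l+1}(\delta(d))+p^{p-1}\phi(u_l)$, which is a unit.

Since $\phi^{l+1}(d)=0$ in $\overline C$, the ring $E_C/(p,d)$ is obtained by successively adjoining roots $Y_l$ of monic polynomials of degree $p$. It has the basis
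\[
Y^{[m]}=\prod_lY_l^{m_l},\qquad m=\sum_lm_lp^l,\quad 0\leq m_l<p.
\]
Give $Y_l$ the weight $p^l$. Then $Y_l^p$ is a combination of the $Y^{[m]}$ with $m<p^{l+1}$. By induction on the weight, a monomial of weight $w$ divisible by some $Y_l^p$ lies in the span of the $Y^{[m]}$ with $m<w$. If $m_l$ is the lowest nonzero digit of $m>0$, then \eqref{explicit} gives
\[
\theta(Y^{[m]})\in(-1)^lm_lY^{[m-1]}+\sum_{m'<m-1}\overline C\,Y^{[m']}.
\]
So $\theta$ is surjective with kernel $\overline C$.
\end{proof}

The universal element of $h(E_C)$ is a $\delta$-map $\iota\colon B\to E_C$. For $f\in J$, the elements $\iota(f)/d$ define a global section $f/d$ of $\cE$.

\begin{lem}\label{Higgs}
\begin{enumerate}
\item We have $\theta_i(\iota(B))=0$, and $\theta_i(f/d)=\partial_if$ for $f\in J$.
\item If $h$ is represented by $D$, then $R\Gamma(U_\Prism,\overline{\cO}_\Prism)$ is computed by the differential graded algebra $D/d\otimes\bigwedge^*\bZ^n$. The derivations $\theta_i\colon D\to D/d$ satisfy \eqref{theta}.
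\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $s\colon B\to C$ be the map attached to the $\tilde t_i$ by Lemma \ref{lifts} (2). Modulo $d^2$, the maps $\iota$ and $s$ differ by the log derivation sending $\dlog t_i$ to $d\cdot y_i$. That is,
\[
\iota(b)\equiv s(b)+d\sum_iy_i\,s(\partial_ib)\pmod{d^2}\qquad(b\in B).
\]
Both formulas follow, since $s(J)\subset dC$.

(2) The sheaf $\overline{\cO}_\Prism$ has no higher cohomology on any object, in particular on $D$ and on the $E_C$. Hence $R\Gamma(U_\Prism,\cE)=D/d$. The last assertion holds because each $D\to E_C$ is a $\delta$-map.
\end{proof}

\section{The Hodge--Tate comparison over an arbitrary base}
\subsection{Formulation}
Let $X$ be a log $p$-adic formal scheme over $(A/I,M_A)$ with integral log structure. Let $\beta$ be the Bockstein differential on $H^*(\overline{\Prism}_X)\{*\}$, where $\{i\}$ denotes $\otimes\, I^i/I^{i+1}$. For a local section $m$ of $M_X^{\gp}$, the lifts of $m$ form a torsor under $1+I\cO_\Prism$. Pushing out along $1+a\mapsto a\bmod I^2$, we get a homomorphism
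\[
c\colon M_X^{\gp}\to H^1(\overline{\Prism}_X)\{1\}
\]
that vanishes on $M_A$. Writing $\alpha$ for the structure map of a log structure, we have
\begin{equation}\label{cocycle}
\beta(\alpha(m))=\alpha(m)c(m)\quad(m\in M_X),\qquad \beta(c(m))=\pm c(m)^2\quad(m\in M_X^{\gp}).
\end{equation}
Indeed, if local lifts satisfy $\tilde m_j=\tilde m_i(1+a_{ij})$, then $\alpha(\tilde m_j)-\alpha(\tilde m_i)=\alpha(\tilde m_i)a_{ij}$ and $a_{ij}+a_{jl}-a_{il}=-a_{ij}a_{jl}$.

\begin{defn}\label{def HT}
We say that \emph{the Hodge--Tate comparison holds for $X$} if there is an isomorphism of differential graded $A/I$-algebras $\eta^*\colon\Omega^*_X\to H^*(\overline{\Prism}_X)\{*\}$ such that $\eta^0$ is the structure map and $\eta^1(\dlog m)=c(m)$.
\end{defn}

Such an isomorphism is unique. The map of \cite[Theorem 5.3]{K} satisfies these conditions. By functoriality it is enough to see this for the coordinate $T$ of the log affine line, where both classes are the unique solution of $T\cdot(-)=\beta(T)$.

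\subsection{Proof of Theorem \ref{criterion}}
Let $U=\Spf R$ be affine and \'etale over $X$, with framed lift $B$. We first check that $R=B/d$, that is, $J=dB$. The ring $B/d$ is derived $p$-complete and surjects onto its classical completion $R$. If $Z$ is the kernel, then the inverse system $\{Z/p^N\}$ is a quotient of the system $\{R[p^N]\}$, whose transition maps are multiplication by $p$. The latter is pro-zero by boundedness. So $Z/p=0$, and $Z=0$ by derived Nakayama.

The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are clear.

(2)$\Rightarrow$(3). An element of $B[d^\infty]$ maps to zero in every $E_C$. Since $C/d\to E_C/d$ is injective, it maps to zero in $H^0(U_\Prism,\overline{\cO}_\Prism)$, hence in $R$. So $B[d^\infty]=d\cdot B[d^\infty]$. This ideal vanishes because $B$ is $d$-adically separated.

(4)$\Rightarrow$(1). Suppose that $B$ is $d$-torsionfree. Then $B$ is a bounded prism, and it represents $h$ by \eqref{slice}. By Lemma \ref{Higgs}, the $\theta_i$ vanish on $B/d$, and
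\[
H^*(U_\Prism,\overline{\cO}_\Prism)=R\otimes\textstyle\bigwedge^*\bZ^n
\]
as graded rings. The same applies to all affines \'etale over $U$, whose lifts are bounded prisms by \cite[Lemma 3.7]{BS}.

Up to sign, $\epsilon_i$ is the class of the $\overline{\cO}_\Prism$-torsor of sections of $\cE$ with differential $\epsilon_i$. A lift $\tilde t_i$ gives such a section, namely $y_i$. Replacing $\tilde t_i$ by $\tilde t_i(1+da)$ replaces $y_i$ by $y_i-a$ in $\cE$. Therefore $c(t_i)=\pm\epsilon_i\otimes d$, and $\dlog t_i\mapsto c(t_i)$ defines an isomorphism $\eta^*$ of graded $\cO_U$-algebras.

By \eqref{cocycle}, the pair $(\beta\eta^0,c)$ is a log derivation with values in a finite free $\cO_U$-module. The induced map on $\Omega^1_U$ agrees with $\eta^1$ on a basis, so it is $\eta^1$. Moreover $\beta(c(t_i))=\pm c(t_i)^2=0$. Hence $\eta^*$ commutes with the differentials and satisfies Definition \ref{def HT}. These local isomorphisms glue by uniqueness. \qed

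\section{Normal \texorpdfstring{$\delta$}{delta}-rings}
Until \S\ref{proof1}, let $A$ be a complete noetherian local $\delta$-ring with perfect residue field $k$ of characteristic $p$.

\subsection{The largest \texorpdfstring{$\delta$}{delta}-ideal}
The map $A\to k$ lifts to a surjective $\delta$-map $A\to W(k)$. Let $\fn_A$ be its kernel. Since $\delta$ lowers the valuation of each nonzero element of $pW(k)$, the ideal $\fn_A$ contains every proper $\delta$-ideal. A distinguished element of $\fm_A$ is a unit multiple of an element of $p+\fn_A$.

For an ideal $\fb$ and a module $V$, we write
\[
(\fb V)^{\sat}=\ker\bigl(V\to(V/\fb V)[1/p]\bigr).
\]
If $V$ is finite over a noetherian ring, Krull's intersection theorem for $V[1/p]$ gives
\begin{equation}\label{Krull}
\bigcap_j(\fb^jV)^{\sat}=0\iff p^N+b\text{ is injective on $V$ for all }N\geq0,\ b\in\fb.
\end{equation}

\begin{lem}\label{reduced}
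Let $S$ be a $p$-torsionfree, $p$-adically separated $A$-algebra with $S/p$ reduced. Suppose that some power $\phi^l$, $l\geq1$, extends to an endomorphism $\Phi$ of $S$ lifting the $p^l$-th power map. Then the elements of $A\setminus\fn_A$ are nonzerodivisors on $S$. In particular, $\bigcap_j(\fn_A^jV)^{\sat}=0$ for every finite $A$-submodule $V\subset S$.
\end{lem}

\begin{proof}
The $p$-completion of $\varinjlim_\Phi S$ is $p$-torsionfree with perfect reduction, so it is $W((S/p)_{\mathrm{perf}})$. The map from $S$ to it is injective modulo $p$, hence injective. The composite from $A$ factors through the completed perfection $W((A/p)_{\mathrm{perf}})$ of $A$ \cite[Corollary 2.31]{BS}, so it is a $\delta$-map. Embed $(S/p)_{\mathrm{perf}}$ in a product of perfect fields $k_\lambda$. Then $S\subset\prod_\lambda W(k_\lambda)$. The kernel of $A\to W(k_\lambda)$ is a proper $\delta$-ideal, so it lies in $\fn_A$.
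\end{proof}

\subsection{A Frobenius splitting}
Assume from now on that $A$ is normal, with fraction field $K$. The map $\phi$ is finite, since $A$ is complete and $k$ is perfect. It is injective for dimension reasons. Put
\[
\psi=[K:\phi(K)]^{-1}\,\phi^{-1}\circ\operatorname{Tr}_{K/\phi(K)}\colon K\to K.
\]
Then $\psi(1)=1$ and $\psi(\phi(a)b)=a\psi(b)$.

\begin{lem}\label{trace}
The degree $[K:\phi(K)]$ is a power of $p$. If $V$ is the localization of $A$ at a height one prime containing $p$, then $\psi(V)\subset V$.
\end{lem}

\begin{proof}
The discrete valuation ring $V$ is a $\delta$-ring. As $\delta(\fm_V^2)\subset\fm_V$ and $\delta(p)$ is a unit, $p$ is a uniformizer. The map $\phi$ fixes the points of $\Spec A/p$, so $V$ is finite free over $\phi(V)$. Its rank is $p^e$, where $e$ is the cardinality of a $p$-basis of $V/p$.

Lift a $p$-basis to $b_1,\dots,b_e\in V$. Then $V$ is a localization of the ring
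\[
\phi(V)[X_1,\dots,X_e]/(G_1,\dots,G_e)
\]
for some $G_i\equiv X_i^p-\phi(b_i)\pmod p$. The different of a finite flat complete intersection is generated by the Jacobian determinant \cite[Tag 0BWG]{Stacks}. Here this determinant is divisible by $p^e$. Hence $\operatorname{Tr}(p^{-e}V)\subset\phi(V)$.
\end{proof}

\begin{const}[The divisorial algebra]\label{Cox}
Let $0\neq g\in A$ satisfy $\phi(g)\in g^pA^\times$. Let $\fp_1,\dots,\fp_r$ be the height one primes containing $g$, with valuations $v_i$. The map $\fp\mapsto\phi^{-1}(\fp)$ is surjective on height one primes, and the finite set $\{\fp_i\}$ is its own preimage. So this set is permuted. Choose $l\geq1$ such that $\Phi=\phi^l$ fixes each $\fp_i$, and put $q=p^l$. Evaluating on $g$, we see that $v_i\circ\Phi=qv_i$. In particular, $p\notin\fp_i$.

For $a\in\bZ^r$, let $A(a)$ be the finite $A$-module of those $x\in K$ that satisfy $v_i(x)\geq-a_i$ for all $i$ and are integral at all other height one primes. Put
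\[
\cR=\bigoplus_{a\in\bZ^r}A(a)\tau^a\subset K[\tau_1^{\pm1},\dots,\tau_r^{\pm1}],\qquad S=\cR/(\tau_1,\dots,\tau_r).
\]
These are $\bZ^r$-graded $A$-algebras, and $\cR_0=A$. Extend $\Phi$ to them by $\tau_i\mapsto\tau_i^q$. It lifts the $q$-th power map: for $x\in A(a)$, one checks $(\Phi(x)-x^q)/p\in A(qa)$ at each height one prime.
\end{const}

\begin{prop}\label{regular}
The Koszul complex of $\tau_1,\dots,\tau_r$ on $\cR$ is a resolution of $S$. The ring $S$ is $p$-torsionfree and $p$-adically separated, and $S/p$ is reduced.
\end{prop}

\begin{proof}
Let $\mathbf 1=(1,\dots,1)$. We claim that
\[
\psi^l\bigl(A(qb+(q-1)\mathbf 1)\bigr)\subset A(b)\qquad(b\in\bZ^r).
\]
At primes containing $p$, this follows from Lemma \ref{trace}. At the other primes, $\psi^l$ is a unit multiple of the trace of $\Phi$, which preserves integrality. It remains to consider $\fp_i$. It is the only prime over itself, and the trace sends elements of positive valuation to elements of positive valuation. So $v_i(x)>-q(b_i+1)$ implies $v_i(\psi^l(x))>-(b_i+1)$, as claimed.

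Define an additive map $\Theta\colon\cR\to\cR$ by
\[
\Theta(x\tau^a)=\begin{cases}\psi^l(x)\tau^b&\text{if }a=qb+(q-1)\mathbf 1,\\0&\text{otherwise.}\end{cases}
\]
Then $\Theta(\Phi(x)y)=x\Theta(y)$ and $\Theta((\tau_1\cdots\tau_r)^{q-1})=1$. Thus, for $x\in\cR/p$ and $0\leq j\leq r$,
\[
(\tau_1\cdots\tau_r)^{q-1}x^q\in(\tau_1^q,\dots,\tau_j^q)\implies x\in(\tau_1,\dots,\tau_j).
\]
The hypothesis holds if $\tau_{j+1}x\in(\tau_1,\dots,\tau_j)$, and also if $x^q\in(\tau_1,\dots,\tau_j)$. So the Koszul complex is acyclic in positive degrees modulo $p$, and $S/p$ is reduced.

As $\cR$ is $p$-torsionfree, the Koszul homology over $\cR$ satisfies $H_i/p=0$ for $i>0$ and $H_0[p]=0$. The graded pieces of each $H_i$ are finite $A$-modules. Nakayama's lemma and Krull's theorem now give the remaining assertions.
\end{proof}

\subsection{Monoid algebras}
The next proposition is our substitute for flatness.

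\begin{prop}\label{key}
Let $\alpha\colon M\to A$ be a prelog structure admitting a $\delta_{\log}$-structure. Let $M\subset P$ be integral monoids with $P$ finitely generated over $M$, and put $B_0=A\otimes_{\bZ[M]}\bZ[P]$. Let $B'$ be a noetherian local flat $B_0$-algebra such that $A\to B'$ is local. Then
\[
\bigcap_j(\fn_A^jB')^{\sat}=0.
\]
In particular, every distinguished element of $\fm_A$ is a nonzerodivisor on $B'$.
\end{prop}

\begin{proof}
Fix generators $x_1,\dots,x_s$ of $P$ over $M$, and write $M$ as the union of its fine submonoids $M_0$. Then $B_0$ is the colimit of the rings attached to $M_0\subset\langle M_0,x_1,\dots,x_s\rangle$. These are quotients of the noetherian ring $A[x_1,\dots,x_s]$, so the system stabilizes. We may therefore assume that $M$ is fine.

Let $F=\alpha^{-1}(A\setminus\{0\})$, a face of $M$. Apply Construction \ref{Cox} to the product $g$ of the images of a finite set of generators of $F$. For $m\in F^{\gp}$, put $v(m)=(v_i(\alpha(m)))_i$. Then $\alpha(m)\tau^{-v(m)}$ is a unit of $\cR$. Sending $m$ to this unit defines a ring map
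\[
\Lambda_0\coloneqq\bZ[F^{\gp}][\tau_1,\dots,\tau_r]\to\cR.
\]
The map $\bZ[M]\to A\subset\cR$ factors through $\Lambda_0$, by sending $m\in F$ to $m\tau^{v(m)}$ and $M\setminus F$ to $0$. Put $\Lambda=\Lambda_0\otimes_{\bZ[M]}\bZ[P]$, so that $\cR\otimes_AB_0=\cR\otimes_{\Lambda_0}\Lambda$.

Let $Q$ be the pushout of $F^{\gp}\oplus\bN^r\leftarrow F\to P$ in the category of all monoids. Then $\Lambda$ is the quotient of $\bZ[Q]$ by a monomial ideal. The group $F^{\gp}$ acts freely on $Q$, since it injects into $Q^{\gp}$. Hence $(\tau)^i\Lambda/(\tau)^{i+1}\Lambda$ is free over $\bZ[F^{\gp}]=\Lambda_0/(\tau)$. It has a basis consisting of monomials $\tau^ax$, where $x\in P$ and $a\in\bN^r$ has sum $|a|=i$.

By Proposition \ref{regular}, $\cR$ is Tor-independent of $\Lambda_0/(\tau)$ over $\Lambda_0$, and hence of every $\Lambda/(\tau)^i\Lambda$. So the $i$-th graded piece of the $(\tau)$-adic filtration on $\cR\otimes_AB_0$ is a free $S$-module on the same monomials. Now take the part of degree $0\in\bZ^r$, where $B_0$ has degree $0$. With
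\[
\ft_i=\sum_{a\in\bN^r,\,|a|=i}A(-a)\subset A,
\]
we find that $V_i=\ft_iB_0/\ft_{i+1}B_0$ is, as an $A$-module, a direct sum of copies of the finitely many finite modules $S_{-a}$ with $a\in\bN^r$ and $|a|=i$.

Lemma \ref{reduced} and Chevalley's lemma apply to each $S_{-a}$. So, given $N$, we have $(\fn_A^jV_i)^{\sat}\subset\fm_A^NV_i$ for large $j$. This inclusion survives the flat base change to $V_i'=\ft_iB'/\ft_{i+1}B'$. Therefore $\bigcap_j(\fn_A^jV_i')^{\sat}=0$. By \eqref{Krull}, each $p^N+b$ with $b\in\fn_AB'$ is injective on each $V_i'$.

Finally, $\ft_i$ lies in the sum of the $\lceil i/r\rceil$-th symbolic powers of $\fp_1,\dots,\fp_r$ (and $\ft_1=0$ if $r=0$). So $\ft_i$ tends to zero $\fm_A$-adically by Chevalley's lemma, and $\bigcap_i\ft_iB'=0$. Thus each $p^N+b$ is injective on $B'$, and we conclude by \eqref{Krull}.
\end{proof}

\subsection{Proof of Theorem \ref{main} (1)}\label{proof1}
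We return to a prelog prism as in Theorem \ref{main}. The ring $A/p$ is $F$-finite, hence excellent \cite{Kunz}. So the $p$-complete ring $A$ is quasi-excellent, by Gabber's theorem \cite{KS}. In particular, the hypotheses of the theorem pass to the affine opens of $\Spf A$.

\begin{const}[Geometric completions]\label{completion}
Let $B$ be a framed algebra and let $x\in\Spf B$, with prime ideal $\fm_x$. Let $k$ be an algebraic closure of $k(x)$. Let $A'$ be the completion of $A\otimes_{\bZ_p}W(k)$ at the kernel of the map to $k$. Modulo $p$, the cotangent space at this point is $\Omega^1_{(A/p)/\bF_p}\otimes k$, which is finite-dimensional. So $A'$ is a complete noetherian local ring with residue field $k$, and it inherits a $\delta$-structure by continuity.

As $k$ is perfect, $A'$ is formally smooth over the corresponding local ring of $A$, for the topologies defined by the maximal ideals. A formally smooth local map of noetherian rings with quasi-excellent source is regular \cite{Andre}. So $A\to A'$ is regular, and $A'$ is normal.

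Let $B'$ be the completed local ring of $A'\otimes_AB_1$ at the $k$-point given by $x$. It is also a completed local ring of $A'\otimes_{\bZ[M_A]}\bZ[P]$. It is a $\delta$-algebra over $A'$ and over $B$, and it is faithfully flat over $B_{\fm_x}$.
\end{const}

By Proposition \ref{key} applied to $A'$, the element $d$ is a nonzerodivisor on $B'$, hence on $B_{\fm_x}$. Every maximal ideal of $B$ is of the form $\fm_x$. So \emph{every framed algebra is $d$-torsionfree}. Boundedness is automatic for noetherian rings, and Theorem \ref{criterion} applies. \qed

\begin{cor}
Let $(A,I,M_A)$ be as in Theorem \ref{main}, and let $X$ be Kato-smooth.
\begin{enumerate}
\item If $A$ is regular and $X$ is proper, then $R\Gamma(X_\Prism,\cO_\Prism)$ is a perfect complex.
\item Suppose that $M_A$ and $M_X$ are fine and saturated and that $(\Spec A,M_A)$ is log regular. Then $R\Gamma(X_\Prism,\cO_\Prism)\cong R\Gamma(Y_\Prism,\cO_\Prism)$ for every saturated log blow-up $\pi\colon Y\to X$.
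\end{enumerate}
\end{cor}

\begin{proof}
The complexes are derived $I$-complete. In (1), the reduction modulo $I$ is bounded with finitely generated cohomology, so the complex itself is. In (2), we have $\pi^*\Omega^i_X=\Omega^i_Y$, so it suffices to show $R\pi_*\cO_Y=\cO_X$. Choose $P$ saturated. Then $\Spec B_1$ is log regular, and the corresponding statement for its log blow-up holds by \cite[Theorems 8.2, 11.3]{Kato2}. Since framed algebras are $d$-torsionfree, we may complete and reduce modulo $d$.
\end{proof}

\section{The converse}
We keep the assumptions of Theorem \ref{main} (2). Fix a point $x$ of $X$ and put $n=\dim\Omega^1_X\otimes k(x)$. By Lemma \ref{minimal}, we may replace $X$ by an \'etale neighborhood $U=\Spf B/J$ of $x$, where $B$ is a framed algebra with $n$ coordinates and
\begin{equation}\label{min}
\partial_i(J)\subset\fm_x\qquad(1\leq i\leq n).
\end{equation}
Let $A'$ and $B'$ be as in Construction \ref{completion}. It suffices to prove $JB'=dB'$. Indeed, by faithful flatness $J$ is then generated by $d$ near $x$, so $U$ is Kato-smooth there.

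\subsection{The top cohomology group}
Choose generators $f_1,\dots,f_s$ of $J$, and put $\cF=B\{w_1,\dots,w_s\}$. The $\delta$-maps $\cF\to E_C$ with $w_l\mapsto f_l/d$, followed by the inclusion of the last term of the resolution in Proposition \ref{Poincare}, give $B$-linear maps
\[
\cF\to H^0(U_\Prism,\cE)\to H\coloneqq H^n(U_\Prism,\overline{\cO}_\Prism).
\]
Assume that $g=\dim_{k(x)}H\otimes_Bk(x)$ is finite. Choose $z_1,\dots,z_g\in\cF$ whose classes in $H\otimes_Bk(x)$ span the same subspace as the image of $\cF$.

\begin{prop}\label{test}
Let $\fb\subset B'$ be a $\delta$-ideal with $\fn_{A'}B'\subset\fb$ and $JB'\subset dB'+\fb$. Let $j\geq1$ and $L=(B'/\fb^j)[1/p]$. Then $d$ is invertible in $L$, and the $\delta$-map $\cF\to L$ with $w_l\mapsto f_l/d$ has image in $\sum_iB'z_i$. If $g=1$, then
\[
JB'\subset dB'+(\fb^j)^{\sat}.
\]
\end{prop}

\begin{proof}
We cannot assume that the prismatic envelope of $J$ is bounded, so we work with $U_j=\Spec B/(J,p^j)$.

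\emph{Step 1: an envelope.} Consider the bounded prisms $C$ with a $\delta$-map $B\to C$ such that $(J,p^j)C\subset dC$. Each receives a $\delta$-map from the $(p,d)$-completion of $\cF\{w\}$, with $w_l\mapsto f_l/d$ and $w\mapsto p^j/d$. Let $D$ be the quotient of this completion by the intersection of the kernels. It is $d$-torsionfree and $(p,d)$-adically separated, hence complete. Since $p^j\in dD$, it is a bounded prism. By \eqref{slice}, it represents $h$ on $(U_j)_\Prism$.

By Lemma \ref{Higgs} and \eqref{min}, the derivations $\theta_i\colon D\to D/d$ send $B$, $w$ and the $w_l$ into $\fm_x(D/d)$. By \eqref{theta} and continuity, they send all of $D$ there. We obtain a map
\[
H\to H^n((U_j)_\Prism,\overline{\cO}_\Prism)=(D/d)\Big/\sum_i\theta_i(D)\to D\otimes_Bk(x),
\]
compatible with the natural maps from $\cF$. So the image of $\cF$ in $D\otimes_Bk(x)$ lies in the span of the $z_i$.

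Let $D'\subset D$ be the image of $B\{w\}$, and indicate localization at $\fm_x$ by a subscript $x$. The images of $D'$ and $\cF$ generate the ring $D/(p,d)$. Hence $D_x=\sum_iD'_xz_i+\fm_xD_x$, and by iteration
\begin{equation}\label{Nakayama}
D_x=\sum_iD'_xz_i+\fm_x^ND_x\qquad\text{for all }N.
\end{equation}

\emph{Step 2: a test prism.} Let $B'_j$ be the image of $B'$ in $L$. Powers of a $\delta$-ideal are $\delta$-ideals, so $L$ is a $\delta$-ring and $B'_j$ is a $\delta$-subring. As $d$ is a unit multiple of an element of $p+\fb$, it is invertible in $L$ and $p^j/d\in B'_j$. Put
\[
T=\sum_{i\geq0}p^{-ji^2}\fb^iB'_j\subset L.
\]
This is a subring, finite over $B'$. For $i\geq1$, $b\in\fb^i$ and $e=ji^2$, we have
\[
\delta(p^{-e}b)=p^{-e}\delta(b)+(p^{-e-1}-p^{-pe-1})b^p.
\]
This lies in $T$, because $b^p\in\fb^{pi}$ and $pe+1\leq p^2e$. So $T$ is a $\delta$-subring of $L$, and $(T,(d))$ is a noetherian prism. It contains $p^j/d$ and $J/d$, since $J/d\subset B'_j+p^{-j}\fb B'_j$.

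\emph{Step 3.} We obtain a $\delta$-map $D\to T$, and hence a ring map $D_x\to T$ that sends $D'_x$ into $B'_j$. By \eqref{Nakayama}, the image of $\cF$ lies in $\sum_iB'z_i+\fm_{B'}^NT$ for every $N$. By Krull's theorem, it lies in $\sum_iB'z_i$.

If $g=1$, the $B'_j$-algebra generated by the image of $\cF$ is thus a cyclic module. By Nakayama's lemma it is generated by $1$. So $f_l/d\in B'_j$ for all $l$, which is the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{main} (2)}
Assume that the Hodge--Tate comparison holds. Then $H\cong\Omega^n_X(U)$, so $g=1$. We apply Proposition \ref{test} twice.

We may localize $M=M_A$ and $P$ at the elements of $M$ that are invertible in $A'$. Then each element of $M\setminus M^\times$ generates a proper $\delta$-ideal of $A'$, so it maps into $\fn_{A'}$. Let $\mathfrak r\subset P$ be the radical of the ideal generated by $M\setminus M^\times$, and put
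\[
\fa=\fn_{A'}B'+\mathfrak rB'.
\]
This is a $\delta$-ideal, and some power of it lies in $\fn_{A'}B'$.

The ring $B'/\fa$ is a completed local ring of
\[
W(k)\otimes_{\bZ[M^\times]}\bZ[P]/(\mathfrak r).
\]
This algebra is free over $W(k)$. Its reduction modulo $p$ embeds in the product of the rings $k\otimes_{\bZ[M^\times]}\bZ[G^{\gp}]$, where $G$ runs over the faces of $P$ disjoint from $\mathfrak r$. Since $M$ is saturated, $M^{\gp}/M^\times$ is torsionfree. So $P^{\gp}/M^\times$ has no $p$-torsion, and these rings are smooth over $k$. Hence $B'/\fa$ is $p$-torsionfree and, by excellence, reduced modulo $p$. Lemma \ref{reduced}, for $B'/\fa$ as a $B'$-algebra, gives
\begin{equation}\label{first}
\bigcap_j\bigl(\fn_{B'}^j(B'/\fa)\bigr)^{\sat}=0.
\end{equation}

First take $\fb=\fn_{B'}$. This is allowed because $dB'+\fn_{B'}$ is the maximal ideal. We get $JB'\subset dB'+(\fn_{B'}^j)^{\sat}$ for all $j$. By \eqref{first} and Chevalley's lemma, $JB'\subset dB'+\fa$.

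Now we may take $\fb=\fa$. We get $JB'\subset dB'+(\fn_{A'}^jB')^{\sat}$ for all $j$. By Proposition \ref{key} and Chevalley's lemma, $JB'=dB'$. \qed

\subsection{Proof of Theorem \ref{main} (3)}
One implication follows from (1). Conversely, if the cohomology sheaves are coherent, then $H$ is a finite $B$-module and $g<\infty$. We may take $P$ saturated by Lemma \ref{minimal}.

The ring $A'\otimes_{\bZ[M_A]}\bZ[P]$ is normal. If $M_A$ is trivial, this holds because $A'$ is normal and the torsion of $P^{\gp}$ has invertible order. In the log regular case, $(\Spec A',M_A)$ is log regular since $A\to A'$ is regular, and we use \cite[Theorems 8.2, 4.1]{Kato2}. By excellence, $B'$ is a normal domain.

Write $\fn=\fn_{B'}$. The localization $B'_\fn$ is a $\delta$-ring in which $d$ is invertible, so $\cF$ maps to it. Also $B'_\fn/\fn^j=(B'/\fn^j)[1/p]$. Put $V=\sum_iB'z_i\subset B'_\fn$. By Proposition \ref{test}, every $z$ in the image of $\cF$ lies in $V+\fn^jB'_\fn$ for all $j$. Chevalley's lemma for the finite module $V+B'z$ gives $z\in V$. So all powers of $f_l/d$ lie in $V$. Thus $f_l/d$ is integral over $B'$, and it belongs to $B'$. Hence $JB'=dB'$. \qed

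\section{Counterexamples}\label{counter}
In all the examples, $I=(p)$ and $\delta_{\log}=0$.

\begin{exam}[A non-normal domain]
Give $\bZ_p[\![u,v]\!]$ the $\delta$-structure with $\delta(u)=\delta(v)=0$. Let $A$ be the subring of series whose coefficient of $v$ is divisible by $p$. It is a noetherian $\delta$-subring with finite Frobenius. Let $M_A=\bN^2$, with both generators sent to $u$. A chart $X$ of the log blow-up of the base has the framed lift
\[
B=A\langle T\rangle/(u(T-1)).
\]
Since $pv\in A$ and $v\notin A$, the element $uv(T-1)\in B$ is nonzero and killed by $p$. By Theorem \ref{criterion}, the Hodge--Tate comparison fails for the Kato-smooth $X$.
\end{exam}

\begin{exam}[A perfect prism]
Choose an algebra $R=\bF_p[x_1,\dots,x_N]/(f_1,\dots,f_s)$ with no flat lift to $\bZ/p^2$; see \cite{Zdanowicz} for examples. Let $\overline A$ be the perfection of $\bF_p[x_1,\dots,x_N]$, and let $A=W(\overline A)$. Let $M_A$ be free on $e_0,\dots,e_s$, with $e_0\mapsto0$ and $e_i\mapsto[f_i]$. Let $P\subset M_A^{\gp}$ be generated by $e_0$ and the $e_i-e_0$. This chart defines the Kato-smooth log scheme
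\[
X=\Spec\bigl(\overline A/(f_1,\dots,f_s)\bigr)[T_1,\dots,T_s],\qquad\Omega^1_X=0.
\]

We claim that \emph{no} $\mathcal K\in D(X_{\et},A)$ satisfies $\mathcal K\otimes^L_A\overline A\cong\cO_X$. Otherwise, the $\overline A$-module $\cO(X)$ lifts to an $A/p^2$-module that is flat over $\bZ/p^2$. The obstruction class to such a lift \cite[IV.3.1.5]{Illusie} is compatible with direct summands and with the faithfully flat base change $(\bZ/p^2)[x_1,\dots,x_N]\to A/p^2$. So $R$ lifts as a module. A lift of a cyclic module is cyclic, so $R$ lifts as a ring, a contradiction.
\end{exam}

\begin{exam}[The converse over a non-normal base]
Let $A=\bZ_p[v]/(v^2-pv)$ with $\phi(v)=0$, and let $X=\Spec\bF_p$, with trivial log structures. In any object $C$ of $X_\Prism$, the element $y=v/p$ is an idempotent with $\phi(y)=0$. Then $y=y^p\in pC$, so $y=0$. Hence $\bZ_p$ is a final object of the site and $\overline{\Prism}_X=\cO_X$. The Hodge--Tate comparison holds, but $X$ is not flat over $A/p=\bF_p[v]/(v^2)$.
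\end{exam}

\begin{exam}[The converse over a non-saturated base]
Let $A=\bZ_p$ and $P=\bN\oplus\bZ/p$. Let $M_A\subset P$ be generated by $(1,0)$ and $(1,1)$, both sent to $0$. The framed algebra is $B=\bZ_p[z]/(z^p-1)$, with $n=0$. Let $X$ be defined by $J=(p,z-1)$. It is a proper exact nilpotent closed subscheme of the log \'etale $\Spec B/p$, so it is not Kato-smooth.

Let $C$ be a prism over $B$ in which $z=1+py$. Then $\phi(y)=0$, so $y$ lies in the Jacobson radical. The equation $(z^p-1)/p^2=0$ has the form $y(1+ya)=0$, so $y=0$. Hence $\bZ_p$ represents $h$, and $\overline{\Prism}_X=\cO_X$ by Lemma \ref{Higgs}. Again the Hodge--Tate comparison holds.
\end{exam}

\appendix
\section{Minimal embeddings}
The following is a variant of Kato's construction of charts \cite[3.13]{Kato}.

\begin{lem}\label{minimal}
Let $A$ be noetherian and $M_A$ fine. Let $X$ be fine and locally of finite type over $A/I$, let $\bar x$ be a geometric point, and put $n=\dim\Omega^1_X\otimes k(\bar x)$. Then some \'etale neighborhood of $\bar x$ is a strict closed formal subscheme $\Spf B/J$ of a framed algebra $B$ with $n$ coordinates, such that $\partial_i(J)\subset\fm_x$ for all $i$. If $M_X$ is saturated, then $P$ can be taken saturated.
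\end{lem}

\begin{proof}
Choose $t_1,\dots,t_n\in M_{X,\bar x}$ such that the $\dlog t_i$ form a basis of $\Omega^1_X\otimes k(\bar x)$. Let $Q$ be the cokernel of
\[
M_A^{\gp}\oplus\bZ^n\to M^{\gp}_{X,\bar x}/\cO^\times_{X,\bar x}.
\]
The map $\dlog m\mapsto1\otimes m$ is a surjection $\Omega^1_X\otimes k(\bar x)\to k(\bar x)\otimes Q$ that kills a basis. So $Q$ is finite of order prime to $p$.

Write $Q=\bigoplus_a\bZ/\ell_a$. As $\cO^\times_{X,\bar x}$ is $\ell_a$-divisible, the generators lift to elements $m_a\in M^{\gp}_{X,\bar x}$ such that $m_a^{\ell_a}$ is the image of some $g_a\in M_A^{\gp}\oplus\bZ^n$. Let $G$ be obtained from $M_A^{\gp}\oplus\bZ^n$ by adjoining an $\ell_a$-th root of each $g_a$, and send this root to $m_a$. Let $P\subset G$ be the preimage of $M_{X,\bar x}$. By \cite[2.10]{Kato}, $P$ is fine and gives a chart near $\bar x$. We have $P^{\gp}=G$, and $P$ is saturated if $M_X$ is.

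The resulting strict map from $X$ to the formal spectrum of the completion of $B_0$ is unramified at $\bar x$, by the choice of the $t_i$. Modulo $(p,d)$, it is locally a closed immersion followed by an \'etale map \cite[18.4.7]{EGA}. Lift the \'etale algebra to $B_1$. By formal \'etaleness and Nakayama's lemma, we get a closed immersion into $\Spf B$. It induces an isomorphism on log differentials at $\bar x$, which means that $\partial_i(J)\subset\fm_x$.
\end{proof}

\end{document}
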